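# Quantile Processes for Series Regression beyond √n Terms

Claude

*Autonomous unpublished manuscript*

**Abstract:** The weak convergence theory of the quantile regression process allows about $n^{1/4}$ terms in a general series basis. We show that the coefficient process of a partial linear model converges with up to $n^{2/3}$ terms once an explicit drift is removed, without any structure on the basis or on the heteroscedasticity. If the coefficient is a pure location shift, the drift is negligible and up to $n$ terms are allowed. Both statements follow from one theorem, which covers any linear functional with a bounded influence function up to $n^{1/2}$ terms. The three ranges are stated up to logarithmic factors, and their exponents are sharp. In particular, beyond $n^{1/2}$ terms a general functional need not be tight under any deterministic centering.

**MSC 2020 subject classifications:** Primary 62G20, 62G08; secondary 60F17.
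**Keywords and phrases:** Bahadur representation, many regressors, partial linear model, quantile regression process, regression rank scores.

## 1. Introduction

Questions about a whole conditional distribution, such as whether a covariate acts equally on all quantiles, are answered through the weak limit of the quantile regression process (QRP). We study this limit when the conditional quantile $Q(x;\tau)$ of $Y$ given $X=x$ is approximated by $Z(x)^\top\gamma_n(\tau)$, where $Z(x)\in\mathbb R^m$ and $\|Z(x)\|\le\xi_m$. The estimator is any

$$\widehat\gamma(\tau)\in\operatorname*{argmin}_{\gamma\in\mathbb R^m}\sum_{i=1}^n\rho_\tau(Y_i-Z_i^\top\gamma),\qquad \rho_\tau(y)=y(\tau-\mathbf 1\{y\le0\}).\tag{1.1}$$

Theorem 2.1 of Chao, Volgushev and Cheng (2017), CVC below, gives weak convergence of $\sqrt n\,u_n^\top(\widehat\gamma-\gamma_n)$ for unit vectors $u_n$ when $m^3\xi_m^2(\log n)^3=o(n)$. Since $\xi_m^2\gtrsim m$, this permits at most $n^{1/4}$ terms. Their Theorem 3.1 on partial linear models and the couplings of Belloni et al. (2019) share this restriction. The estimator can have a bias of order $m/n$, so a natural barrier lies at $m\asymp\sqrt n$. Our aim is to pass it.

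In the following summary, $\xi_m^2\asymp m$ and logarithmic factors are ignored.

1. **Process convergence beyond $\sqrt n$ terms.** Theorem 2.1 covers three ranges:
   - $m\ll n^{1/2}$ for any functional with a bounded influence function;
   - $m\ll n^{2/3}$, with an explicit drift, for the coefficient of a partial linear model;
   - $m\ll n$ when that coefficient is a location shift.

   The basis need not be local, and its distribution may be discrete.

2. **Sharpness.** One might hope that a suitable centering always restores convergence for $m\ll n$. Proposition 2.3 disproves this as soon as $m\gg\sqrt n$. Proposition 2.4 shows that the exponent $2/3$ is exact under our assumptions.

3. **Bahadur representations.** Section 5 linearizes the fitted values under $\xi_m^2\ll n$, where Theorem 5.1 of CVC needs $m\xi_m^2\ll n$. It also gives expansions for rank score statistics and for quadratic functionals of the fit.

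The closest results beyond $\sqrt n$ terms concern panels with individual effects. Chiang and Wu (2026) and Arellano, Higgins and Weidner (2026) treat a basis of indicators at a single quantile level, and our drift reduces to their bias in that case. In our notation, Chiang and Wu reach $m=o(n^{2/3})$ under the smoothness assumed here. Both papers reach $m=o(n^{3/4})$ with smoother densities, and both observe that the bias vanishes for location shifts. We share with them the use of the profiled score and of convexity (Pollard, 1991). Their analysis rests on order statistics within independent cells, which a general basis does not provide.

For point evaluation with local bases, Cattaneo, Feng and Shigida (2024) need weaker growth conditions than ours. Results with $m$ comparable to $n$ are available for least squares (Cattaneo, Jansson and Newey, 2018) and for smooth losses (Lei, Bickel and El Karoui, 2018).

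Section 2 states the main theorem and the counterexamples. Sections 3 and 4 treat partial linear models and the removal of the drift. Section 5 contains the representations, and the appendices contain the proofs.

**Notation.** The pairs $(X_i,Y_i)$ are i.i.d., with a law that may depend on $n$. We write $Z_i=Z(X_i)$, $\mathcal T=[\tau_L,\tau_U]\subset(0,1)$, $L=\log n$ and $w=\xi_m/\sqrt n$. Positive constants $c,C$ may change from line to line.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-D})$ for every $D$, uniformly in all parameters. We write $A\prec B$, or $A=O_\prec(B)$, if $\|A\|\le L^aB$ w.o.p. for an absolute constant $a$. Finally, $K$ is a sufficiently large absolute constant.

## 2. Weak Convergence Results

### 2.1. General Series Estimator

We keep the basic assumptions of CVC, all uniform in $n$. Put $f_\tau=f_{Y|X}(Q(X;\tau)|X)$ and $f'_\tau=f'_{Y|X}(Q(X;\tau)|X)$.

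**(A1)** $\|Z\|\le\xi_m$, and the eigenvalues of $\mathbb E[ZZ^\top]$ lie in $[c,C]$.

**(A2)** The conditional density $f_{Y|X}(y|x)$ and its $y$-derivative $f'_{Y|X}(y|x)$ exist and are bounded.

**(A3)** $f_\tau\ge f_{\min}>0$ for all $\tau\in\mathcal T$.

A deterministic centering $\gamma_n$ is assessed, as in CVC, by

$$c_n=\sup_{x,\tau}|Q(x;\tau)-Z(x)^\top\gamma_n(\tau)|,\qquad g_n=\sup_\tau\big\|\mathbb E[Z\{F_{Y|X}(Z^\top\gamma_n(\tau)|X)-\tau\}]\big\|.$$

Split $Z=(V^\top,\widetilde Z^\top)^\top$ and $\gamma=(\alpha^\top,\beta^\top)^\top$, where the coefficient of interest $\alpha$ has fixed dimension $k<m$. Let $W$ be any function of $X$ that determines $\widetilde Z$. The choice $W=X$ is always allowed. Define

$$M_2(\tau)=\mathbb E[f_\tau\widetilde Z\widetilde Z^\top],\qquad A(\tau)=\mathbb E[f_\tau V\widetilde Z^\top]M_2(\tau)^{-1},$$
$$\widetilde V_\tau=V-A(\tau)\widetilde Z,\qquad M_1(\tau)=\mathbb E[f_\tau\widetilde V_\tau\widetilde V_\tau^\top].$$

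With $J_m(\tau)=\mathbb E[f_\tau ZZ^\top]$, the first $k$ entries of $J_m(\tau)^{-1}Z$ are $M_1(\tau)^{-1}\widetilde V_\tau$. The matrices $A$, $M_1^{\pm1}$ and $M_2^{\pm1}$ have bounded norms. Two conditional means govern the admissible dimension:

$$\lambda_\tau(W)=\mathbb E[f_\tau\widetilde V_\tau\mid W],\qquad \kappa_\tau(W)=\mathbb E[f'_\tau\widetilde V_\tau\mid W].$$

The number $\lambda_n=\sup_\tau\operatorname{ess\,sup}\|\lambda_\tau(W)\|$ measures how well the span of $\widetilde Z$ approximates the density-weighted regression of $V$ on $W$. The drift and the linear term are

$$b_n(\tau)=-\frac{\tau(1-\tau)}{2n}M_1(\tau)^{-1}\mathbb E\Big[\kappa_\tau(W)\,\widetilde Z^\top M_2(\tau)^{-1}\mathbb E[\widetilde Z\widetilde Z^\top]M_2(\tau)^{-1}\widetilde Z\Big],\tag{2.1}$$

$$U_n(\tau)=M_1(\tau)^{-1}\frac1n\sum_{i=1}^n\widetilde V_{\tau,i}\big(\tau-\mathbf 1\{Y_i\le Q(X_i;\tau)\}\big).$$

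We assume the following.

**(B1)** $\|V-\mathbb E[V\mid W]\|\le C$.

**(B2)** $g_n=o(n^{-1/2})$ and $L^K\big(\xi_m/\sqrt n+\sqrt m\,c_n+m\lambda_n/\sqrt n\big)\to0$.

Condition (B1) holds if $V$ is bounded or if $W=X$.

**Theorem 2.1.** *Assume (A1)–(A3), (B1), (B2) and one of the following.*

**(R1)** *$L^Km=o(\sqrt n)$.*

**(R2)** *$L^Km\xi_m=o(n)$, and $f'_{Y|X}(y|x)$ is Lipschitz in $y$, uniformly in $x$ and $n$.*

**(R3)** *$X=(V,W)$ and $Y=V^\top\alpha_0+Y^*$, where $Y^*$ is independent of $V$ given $W$. Moreover $\alpha_n\equiv\alpha_0$, and the Fisher information $\int (f'_{Y|X})^2/f_{Y|X}\,dy$ is bounded uniformly in $x$ and $n$.*

*Then, for every choice of minimizers in (1.1),*

$$\sup_{\tau\in\mathcal T}\big\|\widehat\alpha(\tau)-\alpha_n(\tau)-b_n(\tau)-U_n(\tau)\big\|=o_P(n^{-1/2}).\tag{2.2}$$

*Under (R1) or (R3), $\sup_\tau\|b_n(\tau)\|=o(n^{-1/2})$. If the limit*

$$\Gamma(\tau_1,\tau_2)=(\tau_1\wedge\tau_2-\tau_1\tau_2)\lim_{n\to\infty}M_1(\tau_1)^{-1}\mathbb E[\widetilde V_{\tau_1}\widetilde V_{\tau_2}^\top]M_1(\tau_2)^{-1}$$

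*exists for all $\tau_1,\tau_2\in\mathcal T$, then*

$$\sqrt n\,\{\widehat\alpha(\cdot)-\alpha_n(\cdot)-b_n(\cdot)\}\rightsquigarrow\mathbb G(\cdot)\quad\text{in }(\ell^\infty(\mathcal T))^k,\tag{2.3}$$

*where $\mathbb G$ is a centered Gaussian process with continuous paths and covariance $\Gamma$.*

The proof is in Section A.1. To treat a unit vector $u_n$, rotate $Z$ so that $u_n^\top\gamma$ becomes the first coordinate, and take $W=X$. With

$$a_n=\sup_{x,\tau}|u_n^\top J_m(\tau)^{-1}Z(x)|,$$

we have $c\le a_n\le C\xi_m$ and $\lambda_n\le Ca_n$. Case (R1) then gives the following.

**Corollary 2.2.** *Assume (A1)–(A3), $g_n=o(n^{-1/2})$ and $L^K(\xi_m/\sqrt n+\sqrt m\,c_n+ma_n/\sqrt n)\to0$. Then, uniformly in $\tau\in\mathcal T$,*

$$u_n^\top\{\widehat\gamma(\tau)-\gamma_n(\tau)\}=\frac1n\sum_{i=1}^n u_n^\top J_m(\tau)^{-1}Z_i\big(\tau-\mathbf 1\{Y_i\le Q(X_i;\tau)\}\big)+o_P(n^{-1/2}).$$

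*After scaling by $\sqrt n$, this process converges weakly whenever the covariance function of its leading term converges.*

For $m\ge L^{2K}$, these hypotheses follow from those of Theorem 2.1 of CVC.

### 2.2. Sharpness of the Growth Conditions

Assume $1/2\in\mathcal T$. The first result shows that the term $m\lambda_n/\sqrt n$ cannot be dropped from (B2), whatever drift is subtracted.

**Proposition 2.3.** *Let $m^2/n\to\infty$ and $mL^2=o(n)$. There are models satisfying (A1)–(A3), with $Y\sim N(0,1)$ independent of $X$, $\xi_m^2\le4m$ and $c_n+g_n=O(n^{-2})$, and unit vectors $u_n$ with $a_n=O(1)$, for which the following holds. For every choice of minimizer and every function $B_n$ of $X_1,\dots,X_n$,*

$$\liminf_{n\to\infty}\mathbb P\big(|u_n^\top\widehat\gamma(1/2)-B_n|\ge cm/n\big)\ge1/2.$$

*In particular, $\sqrt n\{u_n^\top\widehat\gamma(1/2)-B_n\}$ is not tight.*

The second result concerns the exponent in (R2).

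**Proposition 2.4.** *Let $m^3/n^2\to\infty$ and $L^{2K}m=o(n)$. There are models with $k=1$, $\xi_m^2=m$, $c_n=g_n=\lambda_n=0$ and Lipschitz $f'_{Y|X}$ that satisfy (A1)–(A3), (B1) and (B2), in which*

$$\alpha_n(1/2)=b_n(1/2)=0,\qquad \Gamma(1/2,1/2)>0,\qquad \mathbb P\{\widehat\alpha(1/2)\le0\}\to1.$$

*Thus (2.3) fails.*

The range $m\ll n$ under (R3) cannot be extended either, since for $m>n$ the minimizers in (1.1) need not form a bounded set.

**Remark 2.5.** We have not optimized $K$, and Corollary 2.2 is not claimed to be sharp when $a_n\to\infty$. We also leave open whether smoother densities or a higher-order drift extend (R2) for general bases.

## 3. Weak Convergence for Partial Linear Models

Let $X=(V,W)$ and $Q(X;\tau)=V^\top\alpha(\tau)+h(W;\tau)$. Take $\alpha_n=\alpha$, and let $\widetilde Z^\top\beta_n(\tau)$ be the $f_\tau$-weighted least squares approximation of $h(W;\tau)$. With $h_{VW}(W;\tau)=\mathbb E[f_\tau V|W]/\mathbb E[f_\tau|W]$,

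$$\lambda_\tau(W)=\mathbb E[f_\tau|W]\,\{h_{VW}(W;\tau)-A(\tau)\widetilde Z\}.\tag{3.1}$$

So $c_n$ and $\lambda_n$ are, up to constants, the uniform errors in approximating $h$ and $h_{VW}$.

**Corollary 3.1.** *Let the law of $(X,Y)$ be fixed, with $V$ bounded, and assume (A1)–(A3) and $\xi_m^2=O(m)$. Suppose that $c_n+\lambda_n=O(m^{-s})$ for some $s>1/2$, and that $m^{2s}/\sqrt n\to\infty$.*

1. *If $f'_{Y|X}$ is uniformly Lipschitz in $y$ and $L^{2K}m^3=o(n^2)$, then $\sqrt n(\widehat\alpha-\alpha-b_n)\rightsquigarrow\mathbb G$.*
2. *If (R3) holds and $L^{2K}m=o(n)$, then $\sqrt n(\widehat\alpha-\alpha)\rightsquigarrow\mathbb G$.*

*The covariance of $\mathbb G$ is $\Gamma$ with $\widetilde V_\tau$ replaced by $V-h_{VW}(W;\tau)$ throughout.*

This is the limit found for the parametric part in Theorem 3.1 of CVC. When $c_n\asymp m^{-s}$, their conditions require $m^4L^3=o(n)$ and $s>5/4$. Corollary 3.1 does not cover the nonparametric component of their theorem.

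**Example 3.2.** Let $Y=h(W)+(2+V)\varepsilon$, where $W$, the fair sign $V$ and $\varepsilon\sim N(0,1)$ are independent, and let the span of $\widetilde Z$ contain the constants. Write $\phi$ and $\Phi$ for the standard normal density and distribution function. Then $\alpha(\tau)=\Phi^{-1}(\tau)$ and $\widetilde V_\tau=V+1/2$. For every such basis,

$$b_n(\tau)=-\frac{3(m-1)}{8n}\,\frac{\tau(1-\tau)\,\alpha(\tau)}{\phi(\alpha(\tau))^2}.$$

The drift flattens the estimated curve, and it cannot be omitted once $m\gtrsim\sqrt n$.

## 4. Application: Removing the Drift

The split-sample jackknife, used for panels by Dhaene and Jochmans (2015) and by Chiang and Wu (2026), removes the drift without density estimation. Let $n$ be even, and compute $\widehat\alpha^{(1)}$ and $\widehat\alpha^{(2)}$ from the two halves of the sample with the same basis.

**Corollary 4.1.** *Under the conditions for (2.3), the estimator $\widehat\alpha^J=2\widehat\alpha-(\widehat\alpha^{(1)}+\widehat\alpha^{(2)})/2$ satisfies $\sqrt n(\widehat\alpha^J-\alpha_n)\rightsquigarrow\mathbb G$ in $(\ell^\infty(\mathcal T))^k$.*

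Indeed, (2.2) applies to each half with drift $2b_n$, and the two linear terms average to $U_n$.

## 5. Bahadur Representations

This section concerns a fixed design and one level $\tau\in\mathcal T$.

**(F)** The vectors $z_1,\dots,z_n\in\mathbb R^d$ are fixed, with $d\le m\le C\xi_m^2$, $\|z_i\|\le\xi_m$ and $L^Kw\to0$. The eigenvalues of $n^{-1}\sum_iz_iz_i^\top$ lie in $[c,C]$. The responses $e_i$ are independent, with distribution functions $F_i$ and uniformly bounded, uniformly Lipschitz densities $p_i$. For some $\epsilon\to0$,

$$\pi_i:=p_i(0)\ge c,\qquad |F_i(0)-\tau|\le C\epsilon,\qquad \Big\|\sum_iz_i\{\tau-F_i(0)\}\Big\|\le\sqrt n.$$

Let $\widehat\eta$ minimize $\sum_i\rho_\tau(e_i-z_i^\top\eta)$, and put $t_i=z_i^\top\widehat\eta$. By optimality there are *rank scores* $s_i\in\partial\rho_\tau(e_i-t_i)$ with $\sum_iz_is_i=0$ (Gutenbrunner and Jurečková, 1992). Set

$$\psi_i=\tau-\mathbf 1\{e_i\le0\},\qquad H_{ij}=z_i^\top\Big(\sum_l\pi_lz_lz_l^\top\Big)^{-1}z_j,\qquad\omega=L^2w.$$

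For a real number $y$, let $\bar y$ and $\check y$ be its projections on $[-\omega,\omega]$ and $[-2\omega,2\omega]$, and let $y^>=(|y|-\omega)_+$. We measure errors by the convex Huber function

$$\mathcal H(r)=\sum_i(\bar r_i^2+2\omega r_i^>),$$

which spares us from proving uniform consistency of the fit.

### 5.1. A Representation for the Fitted Values

**Theorem 5.1.** *Under (F), w.o.p. every minimizer and its rank scores satisfy*

$$\mathcal H(t-H\psi)\le L^6mw,\qquad\sum_{|e_i|>2\omega}|e_i|\,|s_i-\psi_i|\le L^6mw.\tag{5.1}$$

*Moreover,*

$$\sum_i\check t_i^2+\sum_it_i^>+\sum_{|e_i|>2\omega}|s_i-\psi_i|\prec m,\qquad\|s-\psi\|^2\prec nw.\tag{5.2}$$

### 5.2. Rank Score Statistics and Quadratic Functionals

From now on, $\widehat\eta$ is the minimizer of least Euclidean norm. Let $\mathcal I=\{i:e_i=t_i\}$. Let $\mathcal G$ be the $\sigma$-field generated by $\mathcal I$, $(e_i)_{i\in\mathcal I}$ and the signs of all residuals $e_i-t_i$.

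**Lemma 5.2.** *Almost surely $|\mathcal I|\le m$, and $t$ and $s$ are $\mathcal G$-measurable. Given $\mathcal G$, the variables $e_i$, $i\notin\mathcal I$, are independent, and $e_i$ has the law $F_i$ conditioned on its observed side of $t_i$.*

This factorization underlies the finite-sample density of Koenker and Bassett (1978). Using it to write statistics as conditional expectations of independent sums follows an idea from the theory of random convex hulls (Baldin and Reiß, 2016; Last and Molchanov, 2022).

**Theorem 5.3.** *Assume (F). Let $g_i$ be fixed bounded measurable functions, and put $G_i(t)=\int_0^tg_ip_i$. Then*

$$\sum_i\big\{g_i(e_i)(s_i-\psi_i)+G_i(t_i)\big\}\prec\Big(\sum_i\mathbb E\,g_i(e_i)^2\Big)^{1/2}+m\max_i\|g_i\|_\infty.$$

A bound uniform in $\eta$ would multiply the first term on the right by $\sqrt m$.

**Theorem 5.4.** *Assume (F). Let $\kappa_i$ be fixed numbers with $|\kappa_i|\le C$, and put $\Omega=H\operatorname{diag}(\kappa)H$. Then*

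$$\sum_i\kappa_i\check t_i^2-\tau(1-\tau)\operatorname{tr}\Omega\prec m(w+\epsilon)+\sqrt m.$$

# APPENDIX A: Proofs for Process Convergence

We use the Hoeffding and Bernstein inequalities freely, the latter also for vectors and matrices (Tropp, 2012).

### A.1. Proof of Theorem 2.1

Put $\nu=1+\lambda_n$, so that $\nu\le C\xi_m$. By (B1), the vector

$$\widetilde V_\tau-\frac{\lambda_\tau(W)}{\mathbb E[f_\tau|W]}=V-\frac{\mathbb E[f_\tau V|W]}{\mathbb E[f_\tau|W]}$$

is bounded. Hence $\|\widetilde V_\tau\|\le C\nu$ and $\|b_n\|\le C\nu m/n$. Under (R3), $f_\tau$ and $f'_\tau$ are functions of $W$, so $\kappa_\tau=f'_\tau\lambda_\tau/f_\tau$ and $\|b_n\|\le C\lambda_nm/n$. This proves the claim about $b_n$ under (R1) and (R3). In those cases we replace $b_n$ by zero.

Along a subsequence with $\lambda_n>1$, (B2) implies (R1). We may therefore assume $\nu\le2$ under (R2) and (R3).

Set $R=L^2n^{-1/2}+\sup_\tau\|b_n(\tau)\|$ and $\epsilon=c_n+\nu R$. Since $m\le C\xi_m^2$, the following quantities are $O(L^{2-K})$:

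- in all cases, $w$, $\sqrt m\,c_n$, $\xi_mR$, $\epsilon$ and $m\lambda_n/\sqrt n$;
- under (R1), $m\nu/\sqrt n$;
- under (R2) and (R3), $\sqrt m\,\epsilon$;
- under (R2), $m(w+\epsilon)/\sqrt n$.

In particular, $\epsilon R=o(n^{-1/2})$. Call a term *negligible* if w.o.p. its norm is at most a deterministic $o(\sqrt n)$. For large $K$, this covers every term that is $O_\prec(\delta\sqrt n)$, where $\delta$ is a listed quantity or its square root.

**Step 1: the profiled score.** Fix $\tau$ and $\Delta\in\mathbb R^k$ with $\|\Delta\|\le R$, and suppress $\tau$. Put

$$q=Z^\top\gamma_n+\widetilde V^\top\Delta,\qquad e_i=Y_i-q_i,\qquad z_i=\widetilde Z_i.$$

The minimum of the criterion (1.1) subject to $\alpha=\alpha_n+\Delta$ is

$$\mathcal P_\tau(\Delta)=\min_\eta\sum_i\rho_\tau(e_i-z_i^\top\eta).$$

This function is convex. With the rank scores of Section 5, $-S(\Delta)$ is a subgradient, where $S(\Delta)=\sum_i\widetilde V_is_i$. Steps 2–4 will show that

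$$S(\Delta)-nM_1(U_n+b_n-\Delta)\quad\text{is negligible.}\tag{A.1}$$

We have $|q-Q(X;\tau)|\le C\epsilon$ and $\mathbb E\|\widetilde V\|^2\le C$. Also $\|\mathbb E[Z\zeta]\|\le C(\mathbb E\zeta^2)^{1/2}$ for any random variable $\zeta$. A Taylor expansion therefore gives

$$\big\|\mathbb E[Z\{F_{Y|X}(q|X)-\tau\}]-\mathbb E[f_\tau Z\widetilde V^\top]\Delta\big\|\le g_n+C\epsilon R=o(n^{-1/2}).\tag{A.2}$$

Let $F_i$ be the conditional distribution function of $e_i$ given $W_i$. Because $\mathbb E[f_\tau\widetilde Z\widetilde V^\top]=0$, (A.2) and Bernstein's inequality yield

$$\Big\|\sum_iz_i\{\tau-F_i(0)\}\Big\|=o(\sqrt n)+O_\prec\big(\sqrt n(\sqrt m\,c_n+\xi_mR)+\xi_m\epsilon\big).$$

For each bounded function $a$, the matrix Bernstein inequality gives

$$n^{-1}\sum_ia(W_i)z_iz_i^\top-\mathbb E[a(W)\widetilde Z\widetilde Z^\top]\prec w.\tag{A.3}$$

So, w.o.p., (F) holds conditionally on $W_1,\dots,W_n$.

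We also need a bound for $\lambda_i=\lambda_\tau(W_i)$:

$$\sum_i\lambda_i\check t_i\prec m\lambda_n.\tag{A.4}$$

To prove it, work coordinatewise and split the indices into halves $N_1,N_2$. Since $t_i=z_i^\top\widehat\eta$,

$$\sum_{i\in N_1}\lambda_it_i=\sum_{j\in N_2}k_jt_j,\qquad k_j=z_j^\top\Big(\sum_{l\in N_2}z_lz_l^\top\Big)^{-1}\sum_{i\in N_1}z_i\lambda_i.$$

We have $\mathbb E[z_i\lambda_i]=0$. Bernstein's inequality given the second half, together with (A.3) for that half, shows that $k_j\prec\lambda_n\|z_j\|/\sqrt n$. By (5.2), the sum is

$$O_\prec\Big(\lambda_n\sqrt m\,\|\check t\|+\lambda_nw\sum_jt_j^>\Big)=O_\prec(m\lambda_n).$$

Exchanging the halves and using $|t_i-\check t_i|\le t_i^>$ proves (A.4).

**Step 2: decomposition.** Let

$$\varphi_i(y)=\mathbb E[\widetilde V_if_{Y|X}(q_i+y|X_i)\mid W_i],\qquad\mu_i=\varphi_i/p_i,$$

with $0/0=0$. Then $\mu_i(e_i)=\mathbb E[\widetilde V_i\mid W_i,e_i]$. Write

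$$S=\sum_i\widetilde V_i\psi_i+\sum_i\{\widetilde V_i-\mu_i(e_i)\}(s_i-\psi_i)+\sum_i\mu_i(e_i)(s_i-\psi_i)=:S_1+S_2+S_3.$$

By (A.2) and Bernstein's inequality,

$$S_1=nM_1(U_n-\Delta)+o(\sqrt n)+O_\prec(\sqrt{n\epsilon}+\xi_m).$$

Given all $(W_i,e_i)$, the vector $s-\psi$ is fixed. The variables $\widetilde V_i-\mu_i(e_i)$ are then independent and centered, and they are bounded by (B1). Thus $S_2\prec\|s-\psi\|\prec\sqrt{nw}$. It remains to show that $S_3-nM_1b_n$ is negligible.

**Step 3: cases (R1) and (R2).** Put $\sigma_i^2=\mathbb E[\|\widetilde V_i\|^2|W_i]$, so that $\sum_i\sigma_i^2\prec n$. The function $\varphi_i$ is $C\nu$-Lipschitz and bounded by $C\sigma_i$, and

$$\|\varphi_i(0)-\lambda_i\|\le C(c_n\sigma_i+R\sigma_i^2)\le C\nu\epsilon.$$

Moreover, $p_i\ge c$ on a fixed neighborhood of zero, and $\|\mu_i\|\le C\nu$ everywhere. Hence

$$\|\mu_i(y)\|\le C\{\lambda_n+\nu(\epsilon+|y|)\}\quad\text{for all }y.$$

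Apply Theorem 5.3 to the coordinates of $\mu_i\mathbf 1_{[-2\omega,2\omega]}$, whose second moments are at most $C\omega\sigma_i^2$. Bound the terms with $|e_i|>2\omega$ by (5.1) and (5.2). This gives

$$S_3=-\sum_i\int_0^{\check t_i}\varphi_i(y)\,dy+O_\prec\big(\sqrt{nw}+m\lambda_n+m\nu(\epsilon+w)\big),$$

and the remainder is negligible. By (A.4) and (5.2),

$$\sum_i\varphi_i(0)\check t_i\prec m\lambda_n+c_n\sqrt{nm}+Rnw,$$

which is negligible as well, since $Rnw=\sqrt n\,\xi_mR$.

Under (R1), what remains of the integrals is at most $C\nu\sum_i\check t_i^2\prec m\nu$, and we are done.

Under (R2), $\varphi_i'(y)=\kappa_\tau(W_i)+O(\epsilon+|y|)$. Up to negligible terms, therefore,

$$S_3=-\tfrac12\sum_i\kappa_\tau(W_i)\check t_i^2.$$

Apply Theorem 5.4 to each coordinate. Its trace is $\operatorname{tr}(\widehat J^{-1}\widehat D\widehat J^{-1}\widehat\Sigma)$, where $\widehat J$, $\widehat D$ and $\widehat\Sigma$ are the averages of $z_iz_i^\top$ with weights $\pi_i$, $\kappa_i$ and $1$. We have $\pi_i=\mathbb E[f_\tau|W_i]+O(\epsilon)$. By (A.3), the trace therefore differs from the corresponding coordinate of the expectation in (2.1) by $O_\prec(m(w+\epsilon))$. Thus $S_3-nM_1b_n$ is negligible.

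**Step 4: case (R3).** Let $v=\mathbb E[\widetilde V|W]=\lambda_\tau(W)/f_\tau$ and $V^\circ=\widetilde V-v$. Condition on $W$. Let $\theta(y)$ be the square root of the density of $e$ given $V^\circ$, and let $\theta_*$ be the same function for an independent copy of $V^\circ$.

These functions are translates of each other by at most $CR$, so the bound on the Fisher information gives $\int(\theta-\theta_*)^2\le CR^2$. As $V^\circ$ is bounded and centered,

$$\|\mathbb E[V^\circ\theta^2]\|^2=\|\mathbb E[V^\circ(\theta^2-\theta_*^2)]\|^2\le C\,\mathbb E[(\theta-\theta_*)^2]\,\mathbb E[\theta^2].$$

Dividing by $\mathbb E[\theta^2]$ and integrating over $y$ shows that $\mathbb E\|\mu_i(e_i)-v_i\|^2\le CR^2$. By Bernstein's inequality, $\sum_i\|\mu_i(e_i)-v_i\|^2\prec1$. By Cauchy–Schwarz and (5.2), replacing $\mu_i(e_i)$ by $v_i$ in $S_3$ costs $O_\prec(\sqrt{nw})$.

Now apply Theorem 5.3 to $v_i\mathbf 1_{[-2\omega,2\omega]}$, and use (5.2):

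$$S_3=-\sum_iv_i\pi_i\check t_i+O_\prec(\sqrt{nw}+m\lambda_n).$$

Since $v_i\pi_i=\lambda_i+O(\epsilon)$, (A.4) bounds the sum by $O_\prec(m\lambda_n+\epsilon\sqrt{nm})$. This proves (A.1) in all cases.

**Step 5: all levels and all minimizers.** By a union bound, (A.1) holds simultaneously for $(\tau,\Delta)$ in a grid of mesh $n^{-2}$ and polynomial size. On this grid we also have $\|U_n(\tau)\|\le L/\sqrt n$ w.o.p.

Let $\mathcal L_\tau$ be the criterion in (1.1), and put $T(\tau)=\sum_iZ_i^\top\widehat\gamma(\tau)$. Since $\rho_\tau(y)-\rho_{\tau'}(y)=(\tau-\tau')y$,

$$0\le\mathcal L_{\tau'}(\widehat\gamma(\tau))-\min\mathcal L_{\tau'}\le(\tau-\tau')\{T(\tau)-T(\tau')\}.$$

In particular, $T$ is nondecreasing. As in Step 1, (F) holds w.o.p. for the full regression of $Y_i-Z_i^\top\gamma_n(\tau)$ on $Z_i$, conditionally on the $X_i$. Also, $Q(x;\cdot)$ is $f_{\min}^{-1}$-Lipschitz on $\mathcal T$. Theorem 5.1 at $\tau_L$ and $\tau_U$ therefore gives $T(\tau_U)-T(\tau_L)\le Cn$ w.o.p.

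For any $\tau$, let $\tau'$ be a nearest grid level. It follows that $\widehat\Delta=\widehat\alpha(\tau)-\alpha_n(\tau')$ minimizes $\mathcal P_{\tau'}$ up to an error $C/n$.

Put $\Delta^*=U_n(\tau')+b_n(\tau')$ and fix $\delta>0$. Suppose that $\widehat\Delta-\Delta^*=ru$ with $\|u\|=1$ and $r\ge2\delta/\sqrt n$. Choose a grid point $\Delta$ within $O(n^{-2})$ of $\Delta^*+\delta u/\sqrt n$. The subgradient inequality and (A.1) give

$$\frac Cn\ge-S(\Delta)^\top(\widehat\Delta-\Delta)=\sqrt n\Big(r-\frac\delta{\sqrt n}\Big)\{\delta\,u^\top M_1u+o(1)\}\ge c\delta^2,$$

which is impossible for large $n$. Hence

$$\sup_\tau\|\widehat\alpha(\tau)-\alpha_n(\tau')-b_n(\tau')-U_n(\tau')\|=o_P(n^{-1/2}).$$

It remains to replace $\tau'$ by $\tau$ in the three centering terms.

- Subtract the vectors defining $g_n$ at $\tau$ and at $\tau'$. The density between the two approximating functions is at least $f_{\min}/2$, so $\|\gamma_n(\tau)-\gamma_n(\tau')\|\le C(g_n+n^{-2})$.
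- Under (R2), $f_\tau$ and $f'_\tau$ are Lipschitz in $\tau$. Hence $b_n$ is Lipschitz with constant $Cm\xi_m/n=O(1)$.
- Lemma A.3 of CVC states that, under (A1)–(A3) and $\xi_m^2L^2=o(n)$, the process $n^{-1/2}\sum_iu_n^\top J_m(\tau)^{-1}Z_i(\mathbf 1\{Y_i\le Q(X_i;\tau)\}-\tau)$ is asymptotically equicontinuous for any unit vectors $u_n$. This applies to each coordinate of $\sqrt nU_n$.

This proves (2.2). The summands of $\sqrt nU_n$ are $O(w)=o(1)$, so Lindeberg's theorem gives finite-dimensional convergence. Equicontinuity then yields (2.3) and the continuity of the limit. ∎

### A.2. Proof of Corollary 3.1

Put $r=\widetilde Z^\top\beta_n-h$. The vector defining $g_n$ equals $\mathbb E[f_\tau Zr]$ up to an error of norm $O(c_n^2)$. The $\widetilde Z$-block of $\mathbb E[f_\tau Zr]$ vanishes, and its $V$-block is $\mathbb E[\lambda_\tau(W)r]$. Hence

$$g_n\le C(c_n^2+c_n\lambda_n)=o(n^{-1/2}).$$

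The rest of (B2) holds because $s>1/2$, $m$ grows polynomially, and $L^{2K}m=o(n)$. By (3.1), $\widetilde V_\tau=V-h_{VW}+O(\lambda_n)$, which identifies $\Gamma$. Now apply Theorem 2.1. ∎

### A.3. Proof of Proposition 2.3

Let $X=(J,\zeta)$, where $J$ is uniform on $\{1,\dots,m\}$, $\zeta$ is uniform on $[-1,1]$, and $J,\zeta,Y$ are independent. For $0<\delta\le n^{-3}$, define

$$Z^{(j)}=\sqrt m\,(\mathbf 1\{J=j\}+\delta\zeta),\quad j=1,\dots,m,\qquad u_n=m^{-1/2}(1,\dots,1)^\top,$$

and take $\gamma_n(\tau)=\Phi^{-1}(\tau)u_n$. Then $\mathbb E[ZZ^\top]=I+(m\delta)^2u_nu_n^\top/3$ and $u_n^\top Z=1+m\delta\zeta$. The stated assumptions follow.

Call $\{i:J_i=j\}$ the $j$th cell. With probability tending to one, all cell sizes $n_j$ lie in $[n/(2m),2n/m]$ and at least $m/3$ of them are even. The second claim follows from Chebyshev's inequality, because $\mathbb E(-1)^{n_j}=(1-2/m)^n$ and $\mathbb E(-1)^{n_j+n_l}=(1-4/m)^n$ for $j\ne l$.

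Let $y_j^-\le y_j^+$ be the lower and upper medians of cell $j$, and put

$$A_n=\frac1{2m}\sum_j(y_j^++y_j^-),\qquad D_n=\frac1{2m}\sum_j(y_j^+-y_j^-).$$

Given the cell sizes, the midpoints are independent and centered, with variance $O(m/n)$. So $A_n=O_P(n^{-1/2})=o_P(m/n)$. In an even cell, the gap $y_j^+-y_j^-$ is at least $\Phi(y_j^+)-\Phi(y_j^-)$, which has the $\mathrm{Beta}(1,n_j)$ law. By Chebyshev's inequality, $D_n\ge cm/n$ with probability tending to one.

Now fix such a sample, take $\tau=1/2$, and let $\delta\downarrow0$. The minimizers stay bounded, and every limit point of $\sqrt m\,\widehat\gamma_j$ lies in $[y_j^-,y_j^+]$. The rank scores converge to the unique rank scores $s^0$ at $\delta=0$. These equal $\pm1/2$ in the upper and lower halves of each cell, and $0$ at the middle of an odd cell.

Almost surely, $\Theta=\sum_i\zeta_is_i^0\ne0$. The optimality conditions are

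$$\sum_{i:J_i=j}s_i=-\delta\sum_i\zeta_is_i\qquad\text{for every }j.$$

If $\Theta>0$ and $\delta$ is small, fewer than half of the residuals in each cell are positive, so $\sqrt m\,\widehat\gamma_j\to y_j^+$ for all $j$. If $\Theta<0$, the limit is $y_j^-$ for all $j$. We can therefore choose $\delta=\delta_n$ so small that, with probability tending to one, every minimizer satisfies

$$|u_n^\top\widehat\gamma(1/2)-A_n-\operatorname{sign}(\Theta)D_n|\le1/n.$$

Replacing all $Y_i$ by $-Y_i$ changes the sign of $\Theta$, so this sign is a fair coin given the covariates. Hence $\Theta B_n\le0$ with probability at least $1/2$, and the claim follows. ∎

### A.4. Proof of Proposition 2.4

Let $W$ be uniform on $m-1$ cells, let $\widetilde Z$ be $\sqrt{m-1}$ times the vector of cell indicators, and let $V$ be an independent fair sign. Choose an odd, compactly supported function $\mu$ with a Lipschitz derivative, such that

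$$|\mu|\le1/2,\qquad\mu(y)=y|y|\ \text{ near }0,\qquad\int_0^\infty\mu\phi=0.$$

Put $f_{Y|X}(y|X)=\phi(y)\{1+V\mu(y)\}$. Since $V$ is binary, all conditional quantiles are linear in $Z$, and $c_n=g_n=\lambda_n=0$. At $\tau=1/2$ we have $Q=0$, $f_\tau=\phi(0)$, $f'_\tau=0$ and $\widetilde V=V$. So $\alpha_n=b_n=0$ and $\Gamma(1/2,1/2)=\{4\phi(0)^2\}^{-1}$.

Use the decomposition of Step 2 with $\Delta=0$. Here $p_i=\phi$, $\mu_i=\mu$ and $S_1+S_2=O_P(\sqrt n)$. By Hoeffding's inequality, all cell medians lie in $[-\omega,\omega]$ w.o.p., so observations with $|e_i|>2\omega$ do not contribute to $S_3$. Theorem 5.3 gives

$$S_3\le-c\sum_i|\check t_i|^3+O_\prec\big(\sqrt{nw^5}+mw^2\big).$$

Theorem 5.4 with $\kappa_i=1$ and $\epsilon=0$ shows that $\sum_i\check t_i^2\ge cm$ w.o.p. By Hölder's inequality, $\sum_i|\check t_i|^3\ge cm^{3/2}/\sqrt n=cmw$. Since $mw/\sqrt n\to\infty$, we get $\mathbb P\{S(0)<0\}\to1$. On this event the profiled criterion has a positive subgradient at zero, so $\widehat\alpha(1/2)\le0$. ∎

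# APPENDIX B: Proofs for Bahadur Representations

Put $w_i=\|z_i\|/\sqrt n$ and $I_i=\mathbf 1\{|e_i|\le2\omega\}$. Let $\mathcal C=\{(z_i^\top\eta)_{i\le n}:\eta\in\mathbb R^d\}$. By (F),

$$w_i\le w,\quad\sum_iw_i^2\le Cm,\quad|H_{ij}|\le Cw_iw_j,\quad\sum_jH_{ij}^2\le Cw_i^2,\quad\|H\|\le C.$$

The same bounds hold for the orthogonal projection $\Pi$ on $\mathcal C$. Also, $|(H\mathbb E\psi)_i|\le Cw_i$ and $\|H\mathbb E\psi\|\le C$.

We often pass bounds through conditional expectations. If $B$ is deterministic, $A\prec B$ and $|A|\le n^CB$, then Markov's inequality gives $\mathbb E[|A|\mid\mathcal G]\prec B$.

### B.1. Proof of Theorem 5.1

Put $t^0=H\psi$ and $\mathcal E=L^6mw=L^4m\omega$. By Hoeffding's inequality, w.o.p. $|t_i^0|\le Lw_i\le\omega/L$ for all $i$. Define the convex functions

$$\ell_i(t)=\int_0^t(\mathbf 1\{e_i\le y\}-\mathbf 1\{e_i\le0\})\,dy,$$
$$\Psi(r)=\sum_iI_i\{\ell_i(t_i^0+r_i)-\ell_i(t_i^0)\}-\sum_i\pi_it_i^0r_i.$$

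We claim that w.o.p.

$$\Psi(r)\ge c\,\mathcal H(r)-o(\mathcal E)\quad\text{on }\mathcal B=\{r\in\mathcal C:\mathcal H(r)\le\mathcal E\}.\tag{B.1}$$

Let $J_i^+=\mathbf 1\{0<e_i\le\omega/2\}$ and $J_i^-=\mathbf 1\{-\omega/2<e_i\le0\}$. Splitting each increment at $t_i^0+\bar r_i$ gives

$$I_i\{\ell_i(t_i^0+r_i)-\ell_i(t_i^0)\}\ge\ell_i(t_i^0+\bar r_i)-\ell_i(t_i^0)+\sum_\pm J_i^\pm(\pm r_i-\omega)_+.$$

*The truncated part.* Fix $a\in\mathcal C$ with $\|a\|_\infty\le\omega/L$, and fix $r\in\mathcal B$. The variable $\ell_i(a_i+\bar r_i)-\ell_i(a_i)$ is bounded in absolute value by $I_i|\bar r_i|\le\omega$. The variances therefore sum to at most $C\omega\mathcal E$. The mean is at least

$$\{F_i(a_i)-F_i(0)\}\bar r_i+2c\bar r_i^2\ge\pi_ia_i\bar r_i+c\bar r_i^2-Ca_i^4.$$

The set of pairs $(a,r)$ has an $n^{-2}$-net in the supremum norm of size $e^{CmL}$, and the sum over $i$ is $Cn$-Lipschitz in that norm. Apply Bernstein's inequality at each net point with failure probability $2e^{-mL^2}$. W.o.p., the deviation of the sum from its mean is then, for all pairs, at most

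$$C\big(\sqrt{mL^2\omega\mathcal E}+mL^2\omega+n^{-1}\big)=o(\mathcal E).$$

We may thus take $a=t^0$, for which $\sum_ia_i^4\le CL^4mw^2=o(\mathcal E)$.

*The excess part.* Let $y_i=\varepsilon_iJ_i^+$, with independent fair signs $\varepsilon_i$. Symmetrization and the contraction inequality (Ledoux and Talagrand, 1991, Theorem 4.12) give, for every $p\ge1$,

$$\Big\|\sup_{r\in\mathcal B}\Big|\sum_i(J_i^+-\mathbb EJ_i^+)(r_i-\omega)_+\Big|\Big\|_{L_p}\le4\Big\|\sup_{r\in\mathcal B}|\langle\Pi y,r\rangle|\Big\|_{L_p}.$$

By Bernstein's inequality, $|(\Pi y)_i|\le L\sqrt\omega\,w_i$ for all $i$, except on an event of probability $2ne^{-cL^2}$. Outside that event, the supremum on the right is at most

$$CL\sqrt\omega\,\big(\sqrt{m\mathcal E}+w\mathcal E/\omega\big)\le C\mathcal E/L.$$

It is always at most $n^3$. For $p=c'L$ with $c'$ small, its $L_p$ norm is thus at most $C\mathcal E/L$. By Markov's inequality, the supremum on the left is at most $\mathcal E/\sqrt L$ w.o.p. The same holds for $J^-$.

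Finally, $\mathbb EJ_i^\pm\ge c\omega$, whereas $|\pi_it_i^0(r_i-\bar r_i)|\le C\omega r_i^>/L$. Adding the two parts proves (B.1).

*Conclusion.* Take $r=t-t^0\in\mathcal C$. We have $\psi_i-s_i\in\partial\ell_i(t_i)$ and

$$\sum_i(\psi_i-s_i)r_i=\sum_i\psi_ir_i=\sum_i\pi_it_i^0r_i.$$

For $I_i=1$, convexity gives $(\psi_i-s_i)r_i\ge\ell_i(t_i)-\ell_i(t_i^0)$. If $I_i=0$ and $s_i\ne\psi_i$, then $e_i$ lies between $0$ and $t_i$, and so $(\psi_i-s_i)r_i\ge|e_i||s_i-\psi_i|/2$. Therefore

$$\Psi(r)+\tfrac12\sum_{I_i=0}|e_i||s_i-\psi_i|\le0.$$

The function $\Psi$ is convex and vanishes at zero. By (B.1), it is positive at the points of $\mathcal C$ where $\mathcal H=\mathcal E$. Hence $r\in\mathcal B$, and a second use of (B.1) gives the other half of (5.1).

The bounds (5.2) follow from (5.1), from $\sum_iI_i\prec nw$ and $m\le Cnw^2$, and from

$$|\check t_i|\le|t_i^0|+2|\bar r_i|,\qquad t_i^>\le|r_i|\mathbf 1\{|r_i|\ge\omega/2\}.\qquad∎$$

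### B.2. Proof of Lemma 5.2

If the $z_i$ in a fixed index set are linearly dependent, the corresponding responses can be fitted exactly only with probability zero. So the $z_i$, $i\in\mathcal I$, are almost surely linearly independent. Hence $|\mathcal I|\le m$, and the residual signs determine $s$ through $\sum_iz_is_i=0$.

In directions orthogonal to these $z_i$, the criterion is affine near $\widehat\eta$, and hence constant. Minimality of the norm forces $\widehat\eta$ to equal $\eta_{\mathcal I}(e_{\mathcal I})$, the least-norm solution of $z_i^\top\eta=e_i$, $i\in\mathcal I$. Thus $t$ is $\mathcal G$-measurable.

Now move the responses $e_i$, $i\notin\mathcal I$, keeping each strictly on its side of $t_i$. Near $\widehat\eta$, the criterion changes only by a constant. By convexity, $\widehat\eta$ remains the least-norm minimizer. The event that the fitted set is a given $\mathcal I$ and the other residual signs are given numbers $\sigma_i$ therefore has the form

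$$\{e_{\mathcal I}\in E_{\mathcal I,\sigma}\}\cap\bigcap_{i\notin\mathcal I}\big\{\operatorname{sign}\big(e_i-z_i^\top\eta_{\mathcal I}(e_{\mathcal I})\big)=\sigma_i\big\}$$

for a measurable set $E_{\mathcal I,\sigma}$. Given $e_{\mathcal I}$, this is a product event, which proves the lemma. ∎

### B.3. Proof of Theorem 5.3

Define

$$d_i(y)=g_i(y)\{\mathbf 1(y>0)-F_i(y)\}-G_i(y).$$

Differentiation shows that

$$\int_{-\infty}^td_ip_i=G_i(t)\{\mathbf 1(t>0)-F_i(t)\}.$$

So $\mathbb E\,d_i(e_i)=0$. Also $|d_i|\le|g_i|+\mathbb E|g_i(e_i)|$. For $i\notin\mathcal I$, Lemma 5.2 gives the exact identity

$$\mathbb E[g_i(e_i)(s_i-\psi_i)\mid\mathcal G]+G_i(t_i)=-\mathbb E[d_i(e_i)\mid\mathcal G].\tag{B.2}$$

Indeed, with $G=G_i(t_i)$ and $F=F_i(t_i)$, both sides take the following values.

| | $e_i>t_i$ | $e_i<t_i$ |
|---|---|---|
| $t_i>0$ | $G$ | $-G(1-F)/F$ |
| $t_i\le0$ | $-GF/(1-F)$ | $G$ |

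Put $B^2=\sum_i\mathbb E\,g_i(e_i)^2+\max_i\|g_i\|_\infty^2$. Bernstein's inequality gives $\sum_id_i(e_i)\prec B$ and $\sum_ig_i(e_i)^2\prec B^2$. The same bounds hold for their conditional expectations given $\mathcal G$.

Given $\mathcal G$, the variables $g_i(e_i)(s_i-\psi_i)$ are independent, with total variance at most $\mathbb E[\sum_ig_i(e_i)^2|\mathcal G]\prec B^2$. Their sum therefore differs from its conditional mean by $O_\prec(B)$. Now sum (B.2) over $i\notin\mathcal I$. The at most $m$ remaining indices contribute $O(m\max_i\|g_i\|_\infty)$. ∎

### B.4. Proof of Theorem 5.4

Take $g_i=\mathbf 1_{[-2\omega,2\omega]}$ in Section B.3, so that $|d_i(e_i)|\le I_i+C\omega$. Put

$$\chi_i=\psi_i-d_i(e_i),\qquad N_i=\mathbb E[\chi_i\mid\mathcal G],\qquad\varrho_i=s_i-N_i+\pi_it_i.$$

For $i\notin\mathcal I$, (B.2) gives

$$\varrho_i=\pi_it_i-\{F_i(\check t_i)-F_i(0)\}+\mathbb E[(1-I_i)(s_i-\psi_i)\mid\mathcal G].$$

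Hence $|\varrho_i|\le C(\mathbf 1\{i\in\mathcal I\}+\check t_i^2+t_i^>)$ for all $i$, and $\|\varrho\|_1\prec m$ by (5.2). Since $Hs=0$ and $H\operatorname{diag}(\pi)t=t$,

$$t=HN+H\varrho.$$

Bernstein's inequality gives $(H(\chi-\psi))_i\prec\sqrt w\,w_i$. Together with (5.1) and $\mathcal H(a+b)\le2\mathcal H(a)+2\|b\|^2$, this yields $\mathcal H(t-H\chi)\prec mw$. The event $\|t\|_\infty\le n$ is $\mathcal G$-measurable and holds w.o.p. On it, conditional Jensen's inequality gives

$$\mathcal H(t-HN)\le\mathbb E[\mathcal H(t-H\chi)\mid\mathcal G]\prec mw.$$

By Hoeffding's inequality, $\|H\chi\|_\infty\le Lw$ w.o.p., and $\|\Omega\chi\|_\infty\prec w$. Taking conditional expectations, $\|HN\|_\infty\le\omega$ w.o.p., and $\|\Omega N\|_\infty\prec w$.

For real $y$ and $|a|\le\omega$, we have $|\check y^2-a^2-2a(y-a)|\le C\mathcal H(y-a)$, as one checks separately for $|y|\le2\omega$ and $|y|>2\omega$. Therefore

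$$\sum_i\kappa_i\check t_i^2=N^\top\Omega N+2\varrho^\top\Omega N+O_\prec(mw)=N^\top\Omega N+O_\prec(mw).$$

By the conditional independence in Lemma 5.2,

$$N^\top\Omega N=\mathbb E[\chi^\top\Omega\chi\mid\mathcal G]-\sum_i\Omega_{ii}\operatorname{Var}(\chi_i\mid\mathcal G).$$

Here $|\Omega_{ii}|\le Cw_i^2$ and $\operatorname{Var}(\chi_i|\mathcal G)\le C(\omega+t_i^>)$. For the second bound, note that when $|t_i|$ is below a small constant, both sides of $t_i$ have probability at least $c$; otherwise the bound is trivial. So the last sum is $O_\prec(mw)$.

The $\chi_i$ are independent and bounded, with mean $\mathbb E\psi_i$ and variance $\tau(1-\tau)+O(\omega+\epsilon)$. Also $\|\Omega\|_F\le C\sqrt m$ and $\|H\mathbb E\psi\|\le C$. The Hanson–Wright inequality (Rudelson and Vershynin, 2013) bounds the deviation of a quadratic form in independent, centered, bounded variables from its mean by $O_\prec(\|\Omega\|_F)$. The terms involving $\mathbb E\psi$ are $O_\prec(1)$ by Hoeffding's inequality. Thus

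$$\chi^\top\Omega\chi-\tau(1-\tau)\operatorname{tr}\Omega\prec\sqrt m+m(w+\epsilon).$$

Taking the conditional expectation given $\mathcal G$ completes the proof. ∎
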